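\documentclass[twocolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Homonuclear solid-state NMR registers with intermolecular dipolar
couplings: arbitrarily accurate control and a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A molecular crystal of strongly coupled homonuclear $n$-qubit registers,
all driven by one radio-frequency (RF) field, is shown to admit universal
gates of arbitrary accuracy despite unknown dipolar couplings between the
molecules. Call an intramolecular coupling dominant if it exceeds the bound
on the summed intermolecular couplings of the same two spin species. When
the Zeeman lines are resolved, such control can be guaranteed if and only if
the dominant couplings connect the register. One waveform then corrects RF
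inhomogeneity, Zeeman dispersion and the intermolecular couplings together,
for any number of molecules. An error $\epsilon$ per molecule is reached in
a time $\exp[O((\ln\ln\epsilon^{-1})^2)]$ with peak RF amplitude
$\epsilon^{-2-o(1)}$, and a time of order $\ln\epsilon^{-1}$ is necessary.
A second result concerns a fixed limit on the RF amplitude. Under any such
limit, all three imperfections can be cancelled through any prescribed order
during any gate. For the three-qubit malonic acid processor the threshold is
935~Hz. The results are analytical; no experiment or simulation is reported.
\end{abstract}

\maketitle

\section{Introduction}

A quantum information processor is useful only if its gate errors can be
made small. Solid-state nuclear magnetic resonance (NMR) offers long
coherence times, large couplings and high attainable polarization
\cite{Cory}, at the price of a complicated internal Hamiltonian. Baugh
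\emph{et al.} \cite{Baugh} showed that strongly modulating radio-frequency
(RF) pulses \cite{Fortunato} give universal control of the three strongly
coupled $^{13}$C spins of crystalline malonic acid. Their example gate had a
simulated fidelity near 98\% and tolerated both RF inhomogeneity and Zeeman
dispersion. Gradient optimization \cite{GRAPE} and waveform correction later
gave design fidelities of 99.8\% and a measured fidelity of about 99\%
\cite{Moussa}. These pulses are designed for an isolated molecule. The third
imperfection analyzed in Ref.~\cite{Baugh}, the dipolar coupling between
molecules, is held down by isotopic dilution, which costs signal. It is
difficult to correct because it has the same form as the coupling that
drives the gates, and because all molecules receive the same pulses.

Several methods address parts of this problem. Ramanathan \emph{et al.}
\cite{Ramanathan} decoupled spin pairs from one another while retaining the
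coupling within a pair, for selected states and well separated coupling
strengths. Yamaguchi \emph{et al.} \cite{Yamaguchi} combined dipolar
decoupling with selective recoupling for large shift differences. Jones
\cite{Jones} used composite rotations to suppress weak Ising couplings while
retaining a strong one; this is the closest antecedent of our entangling
gate. Composite pulses \cite{Brown,Tomita,LYC} and ensemble control
\cite{LiKhaneja} compensate unknown parameters of small systems to arbitrary
accuracy. Dynamically corrected gates reach arbitrary order against an
environment that the controls do not drive \cite{KLV}. Most recently,
crosstalk during parallel gates has been reduced by optimization over
subsystems \cite{Yang}, and by tensor-network optimization, which gains about
two orders of magnitude for parallel controlled-not gates at 5\% crosstalk
\cite{Le}. To our knowledge, arbitrary accuracy has not been established for
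an interacting ensemble under a common drive, and the largest tolerable
coupling has not been determined.

We settle both questions for the carbon Hamiltonian of Ref.~\cite{Baugh},
extended to any number of spins per molecule. After suitable averaging, each
target spin sees a static field produced by all the control spins. If its
own partner dominates that field, the \emph{sign} of the field gives the
state of the partner exactly. A pulse that responds only to the sign
therefore acts as though the other molecules were absent. This construction
needs an RF amplitude that grows with the accuracy, so we also prove that
cancellation to every finite order is possible at fixed amplitude.

Section~\ref{sec:filter} introduces the sign-sensitive pulse.
Section~\ref{sec:model} defines the ensemble, states the results and derives
error estimates that do not depend on the size of the crystal. The gates are
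constructed in section~\ref{sec:gates}, and the limits on coupling strength
and duration are proved in section~\ref{sec:limits}.
Section~\ref{sec:fixed} treats fixed RF amplitude, and
section~\ref{sec:disc} discusses malonic acid and the scope of the results.

\section{Universal control: Sign-filter pulses}\label{sec:filter}

Let $X,Y,Z$ be Pauli matrices. Consider $2m$ rotations of one spin through
an unknown angle $\theta$, separated by known $\hat z$ rotations:
\begin{equation}
v(\theta)=e^{i\phi_0Z}\prod_{l=1}^{2m}e^{-i\theta X/2}e^{i\phi_lZ}.
\label{eq:qsp}
\end{equation}
We may write $v=a_0+i(a_xX+a_yY+a_zZ)$ with real trigonometric polynomials
of degree at most $m$. The quantum signal processing theorem
(Ref.~\cite{LYC}; Theorems 3 and 5 of Ref.~\cite{GSLW}, with
$x=\cos(\theta/2)$) states that the phases can be chosen to produce any
cosine polynomial $a_0$ and sine polynomial $a_x$ of degree at most $m$ with
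$a_0^2+a_x^2\le1$.

Take $m=2r-1$, $a_0=\cos(\alpha/2)$ and $a_x=-f\sin(\alpha/2)$, where $f$ is
the majority-vote polynomial
\begin{equation}
f=1-2\sum_{l=r}^{m}\binom ml y^l(1-y)^{m-l},\quad
y=\frac{1-\sin\theta}{2}.
\end{equation}
It is odd in $\sin\theta$, and $|f|\le1$. For $y\le1/2$, each product
$y^l(1-y)^{m-l}$ in the sum is at most $2[y(1-y)]^r$, and the binomial
coefficients add to $4^{r-1}$. Since $4y(1-y)=\cos^2\theta$, we obtain
$1-f\operatorname{sgn}(\sin\theta)\le\cos^{2r}\theta$. The operator norm of
a real combination of $1,iX,iY,iZ$ is the Euclidean norm of its
coefficients. Hence, for $\pm\sin\theta>0$,
\begin{equation}
\|v-e^{\mp i\alpha X/2}\|^2=2\sin^2(\tfrac\alpha2)(1\mp f)
\le2\cos^{2r}\theta.\label{eq:flat}
\end{equation}
We call $v$ the sign filter of angle $\alpha$.

We also need its slope. The polynomial $g=a_y+ia_z$ obeys
$|g|^2\le1-f^2\le2\cos^{2r}\theta$. Thus $g=\tilde g\cos^r\theta$, where
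$\tilde g$ has degree at most $r-1$ and $|\tilde g|\le\sqrt2$. Bernstein's
inequality gives $|\tilde g'|\le\sqrt2(r-1)$, so
$|g'|\le\sqrt2\,m|\cos\theta|^{r-1}$. Direct differentiation gives
$f'=m\binom{2r-2}{r-1}4^{1-r}\cos^m\theta$, and therefore
\begin{equation}
\|v'(\theta)\|\le\sqrt3\,m|\cos\theta|^{r-1}.\label{eq:slope}
\end{equation}
The filter will be used three times, with $\theta$ set by the RF amplitude,
the Zeeman shift and the dipolar field.

\section{Characterization I: The interacting ensemble}\label{sec:model}

\subsection{Hamiltonian and statement of results}

The crystal has $M$ molecules of $n\ge2$ spins each. A spin $\xi=aj$ belongs
to molecule $a$ and to species $j$, meaning its position in the molecule.
Protons are taken to be decoupled. In angular frequency units, the
rotating-frame Hamiltonian is $\cH_0+\cH_{RF}(t)$, with
\begin{align}
\cH_0={}&\sum_\xi\frac{\omega_\xi}{2}Z_\xi\nonumber\\
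&+\sum_{\xi<\zeta}\frac{d_{\xi\zeta}}4
(2Z_\xi Z_\zeta-X_\xi X_\zeta-Y_\xi Y_\zeta),\\
\cH_{RF}={}&\sum_\xi\frac{s_\xi}2[\Omega_x(t)X_\xi+\Omega_y(t)Y_\xi].
\end{align}
A waveform has duration $T$ and peak amplitude $\Omega$. Collective $\hat z$
rotations commute with $\cH_0$ and are performed at no cost by shifting the
RF and receiver phases.

The pulse designer knows nominal shifts $\nu_j$, nominal couplings $d_{jk}$,
and tolerances $\mu$, $\Delta_j$ and $W_{jk}=W_{kj}$. A crystal is
\emph{admissible} if, for all $a,j,k$,
\begin{gather}
|s_{aj}-1|\le\mu,\qquad|\omega_{aj}-\nu_j|\le\Delta_j,\nonumber\\
|d_{aj,ak}-d_{jk}|+\sum_{b\ne a}|d_{aj,bk}|\le W_{jk}.\label{eq:W}
\end{gather}
The first term in Eq.~\eqref{eq:W} is omitted for $j=k$. The deviations are
static but may differ from spin to spin. We call the coupling $jk$, with
$j\ne k$, \emph{dominant} if $W_{jk}<|d_{jk}|$. Unspecified constants below
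may depend on the designer's data, but never on $M$.

If $V$ is the propagator of the crystal and $U$ is the desired $n$-qubit
gate, the error on molecule $b$ is
\begin{equation}
\epsilon_b=\max_O\|V^\dagger OV-U_b^\dagger OU_b\|,\label{eq:err}
\end{equation}
where $O$ acts on that molecule and $\|O\|\le1$. The error of the waveform
is $\max_b\epsilon_b$. Any pure input state of molecule $b$ is processed
with fidelity at least $1-\epsilon_b/2$, whatever the state of the rest of
the crystal. Errors of successive gates at most add, because
$U_b^\dagger OU_b$ again acts on molecule $b$.

\emph{Result 1.} Let $\mu<1$, and let the intervals
$[\nu_j-\Delta_j,\nu_j+\Delta_j]$ be disjoint.

(a) Suppose the dominant couplings connect all $n$ species. For every $U$
and $0<\epsilon\le0.1$, one waveform has error at most $\epsilon$ on every
admissible crystal, with
\begin{equation}
T\le\mathcal L,\quad\Omega\le\epsilon^{-2}\mathcal L,\quad
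\mathcal L=\exp[O((\ln\ln\epsilon^{-1})^2)].\label{eq:cost}
\end{equation}

(b) Otherwise there are a controlled-not gate and an admissible crystal for
which every waveform has error at least 1.

(c) If all $W_{jk}>0$, a controlled-not gate with error at most $\epsilon$
on every admissible crystal requires $T\ge c\ln[1/(2\epsilon)]$, for a
constant $c>0$.

\emph{Result 2.} Let the $\nu_j$ be distinct, and let the nonzero $d_{jk}$
connect all species. For every $U$, order $p\ge1$ and amplitude limit
$\Omega>0$, there is a piecewise constant waveform with error
$O(\lambda^{p+1})$ on every crystal admissible for the tolerances
$\lambda\mu$, $\lambda\Delta_j$, $\lambda W_{jk}$. The implied constant
depends on the waveform, but not on $M$.

Neither result assumes weak coupling, $|d_{jk}|\ll|\nu_j-\nu_k|$. In
Result~1 the like-spin bounds $W_{jj}$ need only be finite.

\subsection{Propagation of errors}

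The operator norm of a propagator error grows with $M$. We work instead with
a Lipschitz-type seminorm, similar to those of Ref.~\cite{DePalma}. Let
$\partial_\xi O$ be the maximum of $\|[A,O]\|$ over operators $A$ on spin
$\xi$ with $\|A\|\le1$, and set
\begin{gather}
|O|_L=\sum_\xi\partial_\xi O,\nonumber\\
\dist(V,U)=\sup_O\frac{\|V^\dagger OV-U^\dagger OU\|}{|O|_L}.
\end{gather}
Then $\epsilon_b\le2n\dist(V,U^{\otimes M})$. For $H=\sum_Pc_PP$, expanded
in products $P$ of Pauli matrices, let
$\|H\|_\loc=\max_\xi\sum_{P\ni\xi}|c_P|$. The product rule for commutators
gives $\|[H,O]\|\le\|H\|_\loc|O|_L$. We use four estimates.

(E1) Products of single-spin unitaries preserve $|O|_L$. By the product
rule, two such products whose factors differ by at most $\delta$ are within
distance $\delta$.

(E2) If $H$ has one- and two-spin terms and $\|H\|_\loc\le h$, evolution for
a time $t$ multiplies $|O|_L$ by at most $e^{4ht}$. To see this, follow Lieb
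and Robinson \cite{LR} and write
$\frac{d}{dt}[A,O]=i[H,[A,O]]+i[[A,H],O]$. The first term preserves the
norm. The second is bounded by
$2\sum_{P\ni\xi}|c_P|\sum_{\zeta\in P}\partial_\zeta O$, whose sum over
$\xi$ is at most $4h|O|_L$. Gr\"onwall's inequality finishes the argument.

(E3) If blocks $V_l$ replace ideal blocks $U_l$ in a sequence, telescoping
gives
\begin{equation}
\|V^\dagger OV-U^\dagger OU\|\le\sum_l\dist(V_l,U_l)\,|O_l|_L.
\end{equation}
Here $O_l$ is $O$ evolved through the \emph{ideal} blocks later than $l$.
For a continuous perturbation $\delta H(t)$, the right side becomes
$\int\|\delta H\|_\loc|O_t|_L\,dt$.

(E4) Let $S(t)=\prod_le^{-ic_ltH_l}=e^{-iHt}+O(t^u)$ with $u\ge2$, where
each $H_l$ is as in (E2). Put $\Lambda=\sum_l|c_l|$. Then
\begin{equation}
\dist(S(t),e^{-iHt})\le(8\Lambda ht)^u\quad
\text{if }16\Lambda ht\le1.\label{eq:pf}
\end{equation}
Indeed, if the terms of $K$ involve at most $w$ spins, those of $[H_l,K]$
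involve at most $w+1$. Counting overlapping pairs of terms gives
$\|[H_l,K]\|_\loc\le2(w+2)h\|K\|_\loc$. A $q$-fold nested commutator of the
$H_l$ thus has local norm at most $h(8h)^qq!$. The coefficient of $t^q$ in
the generator $iS'S^\dagger$ is consequently bounded by
$\Lambda h(8\Lambda h)^q$. This generator is $H+O(t^{u-1})$, so it differs
from $H$ by at most $2\Lambda h(8\Lambda ht)^{u-1}$. Estimates (E2) and (E3)
now give Eq.~\eqref{eq:pf}.

\section{Gate construction}\label{sec:gates}

\subsection{Rotations and averaged Hamiltonians}\label{sec:rot}

In this subsection accuracy is measured by $\dist$. The constant $h$ bounds
the local norm of $\cH_0$ in every collectively rotated frame; it is
independent of $M$ by Eq.~\eqref{eq:W}.

A nominal $\pi/2$ pulse turns spin $\xi$ through $\theta=\pi s_\xi/2$, which
lies in $(0,\pi)$. The sign filter built from these pulses therefore rotates
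all spins through the same angle $\alpha$. By Eq.~\eqref{eq:flat}, (E1) and
(E3), its accuracy is $\sqrt2\sin^r(\pi\mu/2)+\pi mh/\Omega$, including the
action of $\cH_0$ during the pulses. With Euler angles, any collective
rotation is obtained to accuracy $\delta$ in a time $O(\delta)$, using
$\Omega=O(\delta^{-1}\ln\delta^{-1})$.

Placing a delay between a collective rotation and its inverse replaces
$\hat z$ in $\cH_0$ by any unit vector $\hat e$. Averaging over an
orthonormal triad removes the dipolar terms \cite{WHH}. If the triad sums to
$\sqrt3\,\hat x$, the average is
\begin{equation}
B=\frac1{2\sqrt3}\sum_\xi\omega_\xi X_\xi.\label{eq:B}
\end{equation}
Now take $\hat e=(\hat x\pm\hat z)/\sqrt2$ and average over the six
directions $\hat e,\hat e,-\hat e,-\hat e,\hat y,-\hat y$. The Zeeman terms
cancel, and the average is $\pm G$, where
\begin{equation}
G=\frac14\sum_{\xi\ne\zeta}d_{\xi\zeta}X_\xi Z_\zeta.\label{eq:G}
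\end{equation}
Both signs are available, as in dipolar time reversal \cite{Rhim}. Divide a
bounded time $t$ into $N$ averaging cycles, and perform each rotation to
accuracy $N^{-2}$. Estimates (E2)--(E4) with $u=2$ give a total error
$O(1/N)$. Thus $e^{-iBt}$ and $e^{\mp iGt}$ are obtained to accuracy
$\delta$ in a time $t+O(\delta)$, using
$\Omega=O(\delta^{-2}\ln\delta^{-1})$.

Next choose a frequency $\omega_c$ outside all the Zeeman intervals.
Evolution under $B$, followed by a collective $\hat x$ rotation, turns spin
$\xi$ through $\theta=t(\omega_\xi-\omega_c)/\sqrt3$. Fix $t$ so that
$|\theta|\le\pi/2$ for all admissible shifts. Then $|\theta|$ is also
bounded away from zero, and a filter with $r=O(\ln\delta^{-1})$ rotates each
spin according to the sign of $\omega_\xi-\omega_c$. Apply one filter of
angle $\alpha/2$ with $\omega_c$ just below the interval of species $j$, and
one of angle $-\alpha/2$ with $\omega_c$ just above it. Together they rotate
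species $j$ through $\alpha$ and leave the others fixed. Collective
rotations supply any other axis. Any selective rotation is thus obtained to
accuracy $\delta$ with
\begin{equation}
T=O(\ln\delta^{-1}),\qquad\Omega=O(\delta^{-2}\ln^3\delta^{-1}).
\label{eq:sel}
\end{equation}

\subsection{Isolation of one pair of species}\label{sec:iso}

For $j\ne k$, let $\Pi_j$ be the $\pi$ rotation of species $j$ about
$\hat z$, and $\Pi_k$ that of species $k$ about $\hat x$. A term
$X_\xi Z_\zeta$ changes sign under each of them exactly when $\xi$ is of
species $j$ and $\zeta$ is of species $k$. Hence
\begin{align}
\cH_{jk}&\equiv\frac12\sum_{a,b}d_{aj,bk}X_{aj}Z_{bk}\nonumber\\
&=\tfrac12\big(G-\Pi_jG\Pi_j^\dagger-\Pi_kG\Pi_k^\dagger\nonumber\\
&\qquad+\Pi_j\Pi_kG\Pi_k^\dagger\Pi_j^\dagger\big).\label{eq:ising}
\end{align}
Flip-flop terms, like-spin couplings and spectator spins have dropped out.
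The intermolecular $jk$ couplings remain.

Each of the four terms can be applied forward or backward in time. Switching
between them requires slow selective rotations, so we want a short product
formula of high order. Suzuki's formulas \cite{Suzuki} have a length
exponential in the order. Murota, Dai and Koczor \cite{Murota} recently
obtained formulas whose cost is polylogarithmic in the precision. The
formulas below are longer than theirs. We give them because they supply,
with a short proof, the exact order conditions and the bound on $\Lambda$
that (E4) uses.

Let $A$ be a sum of four noncommuting symbols, and let
$S(t)=e^{tA}+O(t^u)$, with $u\ge2$, be a product of their exponentials. We
show how to double $u$. Work modulo $t^{2u}$, where the deviations of
factors $1+O(t^u)$ simply add. Define
\begin{align}
S(t)^{-1}e^{tA}&=1+E(t),\nonumber\\
C(t)\equiv S(t)^{-1}S(t/2)^2&=1+\Gamma(t),
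\end{align}
with $\Gamma(t)=\sum_{q=u}^{2u-1}t^q\Gamma_q$. Squaring $e^{tA/2}$ gives
$E(t)=\Gamma(t)+(1+e^{-(t/2)\ad A})E(t/2)$. Iteration converges
coefficient by coefficient, because $u\ge2$, and yields
\begin{equation}
E(t)=\sum_{k\ge0}\sum_{l=0}^{2^k-1}e^{-l2^{-k}t\ad A}\,\Gamma(2^{-k}t).
\end{equation}
For nodes $lx_0/p$, with $l=0,\dots,p$ and $0<x_0\le1$, the Lagrange basis
polynomials obey
\begin{equation}
\sum_l|L_l(x)|\le\sum_l\frac{(p/x_0)^p}{l!\,(p-l)!}\le(2e/x_0)^p
\label{eq:lag}
\end{equation}
on $0\le x\le1$. Only powers of $x$ below $u$ survive in
$e^{-xt\ad A}\Gamma$, so interpolation with $p=u$ and $x_0=1$ is exact. It
gives
\begin{equation}
E(t)=\sum_{l=0}^{u}e^{-(l/u)t\ad A}\sum_{q=u}^{2u-1}w_{lq}t^q\Gamma_q,
\label{eq:E}
\end{equation}
with real weights $|w_{lq}|\le(2e)^u\sum_k2^{k(1-q)}\le8^q$.

For each $l$ we now find real numbers $x_{lk},y_k\in[-R,R]$, with $R=288$,
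such that
\begin{equation}
\sum_{k=1}^{2u}(x_{lk}^q-y_k^q)=w_{lq},\qquad u\le q<2u.\label{eq:pow}
\end{equation}
Let the $y_k$ be the roots of the monic Chebyshev polynomial $Q$ of degree
$2u$ on $[-R,R]$. It alternates between $\pm2(R/2)^{2u}$ at $2u+1$ points.
Put $\varphi(z)=\exp(-\sum_qw_{lq}z^{-q}/q)$, and let $\tilde Q$ be the
polynomial part of $Q\varphi$. On $|z|=2R$ we have $|Q|\le(3R)^{2u}$ and
$|\varphi-1|\le2(4/R)^u$. For $x\in[-R,R]$, integration over that circle
gives
\begin{align}
|\tilde Q(x)-Q(x)|&=\Big|\oint\frac{Q(z)[\varphi(z)-1]}{2\pi(z-x)}\,dz\Big|
\nonumber\\
&\le4(144/R)^u(R/2)^{2u}\le(R/2)^{2u}.
\end{align}
So $\tilde Q$ also alternates in sign, and has $2u$ roots $x_{lk}$ in
$[-R,R]$. Taking the logarithm of $\tilde Q/Q=\varphi+O(z^{-2u-1})$ proves
Eq.~\eqref{eq:pow}.

By Eqs.~\eqref{eq:E} and \eqref{eq:pow}, the product
\begin{equation}
S(t)\prod_{l=0}^uS(\tfrac{lt}u)^{-1}
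\Big[\prod_{k=1}^{2u}C(x_{lk}t)C(y_kt)^{-1}\Big]S(\tfrac{lt}u)
\end{equation}
equals $S(t)[1+E(t)]=e^{tA}$ modulo $t^{2u}$. It contains at most $20u^2$
copies of $S^{\pm1}$, with arguments of magnitude at most $Rt$. Start from
the first-order formula, for which $u=2$, and iterate. For every power of
two $u$, this gives a formula whose length $\ell$ and weight $\Lambda$
satisfy
\begin{equation}
\ell,\ \Lambda\le\exp[O(\ln^2u)].\label{eq:len}
\end{equation}

\subsection{Entangling gate}\label{sec:ent}

Let $jk$ be dominant, and define
\begin{equation}
\kappa=\frac{W_{jk}}{|d_{jk}|}<1,\quad\rho=\sin\frac{\pi\kappa}2,\quad
\tau=\frac{\pi}{2|d_{jk}|}.
\end{equation}
We take $d_{jk}>0$, since the other sign only reverses $\alpha$. One period
$e^{-i\tau\cH_{jk}}$ turns spin $aj$ about $\hat x$ through the
operator-valued angle
\begin{equation}
\hat\theta_a=\tau\sum_bd_{aj,bk}Z_{bk},\qquad
\Big\|\hat\theta_a-\frac\pi2Z_{ak}\Big\|\le\frac{\pi\kappa}2.
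\end{equation}
These angles commute with each other and with all operators on species $j$.
Moreover, $\operatorname{sgn}(\sin\hat\theta_a)=Z_{ak}$ exactly. Alternating
$2m$ periods with selective $\hat z$ rotations of species $j$ therefore
produces $V=\prod_av(\hat\theta_a)$, which approximates
$U=\exp(-i\alpha X_jZ_k/2)$ on every molecule.

To bound the error, write $V=U^{\otimes M}\prod_aE_a$, where the factors
$E_a=U_a^\dagger v(\hat\theta_a)$ commute. Let $\eta_{ab}=\tau|d_{aj,bk}|$.
For $O$ on molecule $b$, the norm in Eq.~\eqref{eq:err} is at most
$\sum_a\|[E_a,U_b^\dagger OU_b]\|$. The term $a=b$ is at most
$2\sqrt2\rho^r$, by Eq.~\eqref{eq:flat}.

The other terms describe the back-action of the remaining targets on the
control spin $bk$. For $a\ne b$ we can write $E_a=E_a^0+Z_{bk}E_a^1$, where
$E_a^0$ and $E_a^1$ do not act on molecule $b$. Flipping $Z_{bk}$ moves
$\hat\theta_a$ by $2\eta_{ab}$ within an interval on which
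$|\cos\theta|\le\rho$. Equation~\eqref{eq:slope} then gives
$\|E_a^1\|\le\sqrt3\,m\rho^{r-1}\eta_{ab}$. Since
$\sum_{a\ne b}\eta_{ab}\le\pi\kappa/2\le\pi\rho/2$, we conclude that
\begin{equation}
\epsilon_b\le(2\sqrt2+\sqrt3\,\pi m)\rho^r\le11\,r\sin^r(\pi\kappa/2).
\label{eq:main}
\end{equation}
This bound holds for every $M$ and involves no expansion in the
intermolecular couplings.

It remains to replace the ideal blocks by RF waveforms. For (E3) we need to
know how far $O$ spreads under a final portion of the ideal sequence. Such a
portion is $V_1=\prod_aw(\hat\theta_a)$, where $w$ is a partial product in
Eq.~\eqref{eq:qsp}, so $\|w'\|\le m$ and $\|w''\|\le m^2$. For $\xi$ outside
molecule $b$, let $V_2$ be the same portion with spin $\xi$ deleted. Then
$\partial_\xi(V_1^\dagger OV_1)\le2\|[V_1V_2^\dagger,O]\|$.

This commutator vanishes for spectator spins. For $\xi=aj$ its norm is at
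most $2m\eta_{ab}$, by the spin-flip argument just used. For $\xi=ck$, the
operator $V_1V_2^\dagger$ is a product over $a$ of factors
$w(\hat\theta_a)w(\hat\theta_a-\tau d_{aj,ck}Z_{ck})^\dagger$. Each lies
within $m\eta_{ac}$ of the identity and has slope at most $2m^2\eta_{ac}$ in
$\hat\theta_a$. The norm is then at most
$2m\eta_{bc}+4m^2\sum_a\eta_{ab}\eta_{ac}$. All row and column sums of
$\eta$ are below $\pi$, so summing over $\xi$ gives
\begin{equation}
|V_1^\dagger OV_1|_L\le2n+O(m^2).\label{eq:spread}
\end{equation}

Choose $r=O(\ln\epsilon^{-1})$ so that Eq.~\eqref{eq:main} is below
$\epsilon/2$. By (E3) and Eq.~\eqref{eq:spread}, it suffices to realize each
of the $4m+1$ blocks to an accuracy $\delta$ of order $\epsilon/m^3$. Split
each period into $N=\lceil16\Lambda h\tau\rceil$ steps of the product
formula. By (E2)--(E4), the error of a period is $O(N2^{-u})$.
Equation~\eqref{eq:len} makes this smaller than $\delta/2$ for some
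$u=O(\ln\epsilon^{-1})$. Realize each selective rotation and each evolution
under $\pm G$ to an accuracy of order $\delta/(N\ell)$. This is enough,
because (E2) allows only a constant growth of $|O|_L$ within a step and
within a period. There are $O(mN\ell)$ such operations, and
Eqs.~\eqref{eq:sel} and \eqref{eq:len} give the cost \eqref{eq:cost}.

For $\alpha=\pi/2$, the gate $U$ is a controlled-not up to single-spin
rotations. These gates on a connected graph, together with single-spin
rotations, give any $n$-qubit unitary in a number of steps depending only on
$n$ \cite{Barenco}. Adding their errors proves Result~1(a).

\subsection{Natural-abundance spins and rare clusters}

A real crystal also contains isolated $^{13}$C spins. Treat them as
incomplete molecules, with their couplings included in the intermolecular
sums of Eq.~\eqref{eq:W}. A target without a partner has $\hat\theta_a$ near
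zero, where the filter is not flat. If $\kappa<1/2$, use two filters of
angle $\alpha/2$, adding a selective $\hat x$ rotation through $+\pi/4$ to
every period of the first and through $-\pi/4$ to every period of the
second. The two rotations add for a target with a partner and cancel for a
target without one. All the shifted angles lie within $\pi/4+\pi\kappa/2$ of
$\pm\pi/2$. The derivation above thus applies to each filter with
$\rho=\sin(\pi/4+\pi\kappa/2)<1$.

Random labelling also produces rare dense clusters. Suppose Eq.~\eqref{eq:W}
fails on a fraction $\gamma$ of the molecules, whose sums obey some larger
fixed bound. Use $\epsilon_a\le2$ for these molecules, and $\|v'\|\le m$ in
place of Eq.~\eqref{eq:slope}. Each exceptional molecule $a$ then adds at
most $2m\sum_b\eta_{ab}=O(m)$ to the summed errors of the others. The error
averaged over molecules is at most $\epsilon+O(\gamma\ln\epsilon^{-1})$.

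\section{Characterization II: Limits set by intermolecular couplings}
\label{sec:limits}

\subsection{Sharpness of the threshold}

Split the species into nonempty sets $\mathcal J$ and $\mathcal K$. Take two
molecules with nominal internal parameters and $s_\xi=1$. Couple them only
through
\begin{equation}
d_{1j,2k}=d_{2j,1k}=x\,d_{jk},\qquad j\in\mathcal J,\ k\in\mathcal K.
\end{equation}
Let the desired gate be a controlled-not from some $j\in\mathcal J$ to some
$k\in\mathcal K$. Prepare spin $1j$ in $|1\rangle$ and all other spins in
$|0\rangle$. Let $F(x)$ be the final expectation value of
$(Z_{2k}-Z_{1k})/2$. A waveform with error $\epsilon$ on this crystal has
$|F(x)-1|\le\epsilon$.

At $x=1$, exchanging all the $\mathcal K$ spins of one molecule with those
of the other leaves $\cH_0$, $\cH_{RF}$ and the initial state unchanged. It
reverses the sign of the observable, so $F(1)=0$ for every waveform. If the
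dominant couplings do not connect the species, choose the split so that none
of them crosses it. The crystal with $x=1$ is then admissible, and
$\epsilon\ge1$. This proves Result~1(b), even when every intramolecular
parameter is known exactly.

\subsection{Minimum duration}

If all $W_{jk}>0$, these crystals are admissible for $0\le x\le x_0$, with
some $0<x_0\le1$. Put $\beta=\|\partial\cH_0/\partial x\|$. We may assume
$\beta>0$, since otherwise $F\equiv0$. The Dyson expansion gives
$|F^{(q)}(x)|\le(2\beta T)^q$, whatever the RF amplitude. Interpolate $F-1$
at the nodes of Eq.~\eqref{eq:lag} with $p=\lfloor4e\beta T\rfloor$, using
the single node $0$ if $p=0$. Evaluating at $x=1$, with the Lagrange
remainder, gives
\begin{equation}
1\le\epsilon\Big(\frac{2e}{x_0}\Big)^p+\frac{(2\beta T)^{p+1}}{(p+1)!}
\le\epsilon\Big(\frac{2e}{x_0}\Big)^p+\frac12.
\end{equation}
Hence $T\ge\ln[1/(2\epsilon)]/[4e\beta\ln(2e/x_0)]$, which is Result~1(c).

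\section{Control at fixed RF amplitude}\label{sec:fixed}

To prove Result~2, first take $M=2p$. Regard all deviations from the nominal
parameters, including the intermolecular couplings, as independent
variables, and discard monomials of degree above $p$. The truncated
operators $\cH_0$, $\sum s_\xi X_\xi$ and $\sum s_\xi Y_\xi$ generate a
finite-dimensional real Lie algebra $\mathfrak g$; we suppress factors of
$i$. Its connected group contains the truncated propagators.

We first identify elements of $\mathfrak g$ by the polynomial method of Li
and Khaneja \cite{LiKhaneja}. Nested commutators of the RF terms give
$\sum s_\xi^{2l+1}X_\xi$ for all $l\ge0$. Hermite interpolation supplies an
odd polynomial equal to 1 through order $p$ at $s=1$. So $\sum X_\xi$, and
likewise $\sum Y_\xi$, lie in $\mathfrak g$. The algebra is therefore
invariant under collective rotations, and it contains the averages $B$ and
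$G$ of Eqs.~\eqref{eq:B} and \eqref{eq:G}.

Commutators of rotated copies of $B$ give $\sum\omega_\xi^lX_\xi$. A
polynomial equal to $\delta_{jk}$ through order $p$ at each $\nu_k$ then
yields the generators of selective rotations. By Eq.~\eqref{eq:ising},
$\mathfrak g$ contains $\sum_a\hat\theta_aX_{aj}$, and hence
$\sum_a\hat\theta_aY_{aj}$, whenever $d_{jk}\ne0$. Their nested commutators
give $\sum_a\hat\theta_a^{2l+1}X_{aj}$. An odd polynomial equal to 1 through
order $p$ at $\pi/2$ converts these into $\pm\sum_aX_{aj}Z_{ak}$. Since the
couplings connect the register, $\mathfrak g$ contains the algebra
$\mathfrak k\cong\mathfrak{su}(2^n)$ of error-free generators acting
identically on all molecules.

Next we use a theorem of Lawson \cite{Lawson,Sachkov}. Suppose a connected
Lie group is compact modulo its solvable radical. Suppose also that a subset
generates its Lie algebra and lies in no half-space bounded by a subalgebra
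of codimension one. Then every group element is a finite product of
exponentials of members of that subset, taken with nonnegative times.

Our subset consists of the Hamiltonians $\cH_0+\cH_{RF}$ with constant
amplitude at most $\Omega$, and it generates $\mathfrak g$. Setting the
deviations to zero maps $\mathfrak g$ onto $\mathfrak k$ with nilpotent
kernel, so the compactness hypothesis holds. Suppose that $\mathfrak h$ were
a subalgebra of codimension one. A compact simple algebra has no such
subalgebra, so $\mathfrak k\subset\mathfrak h$. The quotient
$\mathfrak g/\mathfrak h$ is then a one-dimensional, hence trivial,
representation of $\mathfrak k$. Each element of $\mathfrak g$ thus equals
its average over collective rotations, modulo $\mathfrak h$. The three
generators consist of tensors of rank one and two, so their averages vanish.
They all lie in $\mathfrak h$, which is a contradiction.

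Lawson's theorem therefore gives a piecewise constant waveform whose
propagator is $U^{\otimes2p}$ through degree $p$, up to a constant phase.
The same waveform works for every $M$. A monomial of degree at most $p$
involves at most $2p$ molecules, and its coefficient can be computed with
all other deviations set to zero. The remaining molecules then decouple and
each undergoes $U$.

Finally we bound the remainder. In the interaction frame of the nominal
evolution, the perturbation is a sum of one- and two-molecule terms. The
norms of those touching a given molecule add to at most $\lambda h_1$, with
$h_1$ independent of $M$. In the Dyson series for $V^\dagger OV$, the $l$th
commutator acts on terms supported on at most $l$ molecules. The term of
order $q$ is thus bounded by
\begin{equation}
\frac{T^q}{q!}\prod_{l=1}^q2l\lambda h_1=(2\lambda h_1T)^q.
\end{equation}
Orders $1$ through $p$ vanish, so the error is at most
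$2(2\lambda h_1T)^{p+1}$ when $4\lambda h_1T\le1$. This proves Result~2.

The proof also allows known scalar couplings within a molecule. They add the
same term $\cH_J\in\mathfrak k$ to the averages $B$, $G$ and $-G$, from
which it can be separated. The rotational average of $\cH_0$ becomes
$\cH_J$, which still lies in $\mathfrak h$.

\section{Discussion}\label{sec:disc}

In the orientation used in Ref.~\cite{Baugh}, the malonic acid shifts are
$5.893$, $1.057$ and $-3.445$~kHz. The $C_1C_m$, $C_2C_m$ and $C_1C_2$
couplings are 935, 1070 and 227~Hz. For a common bound $W$ on all pairs of
species, Result~1 places the threshold at exactly $W/2\pi=935$~Hz. Any bound
below half this value also accommodates natural-abundance spins.
Table~\ref{tab} compares the guaranteed tolerances with those of the
original gate.

\begin{table}[b]
\caption{\label{tab}Tolerances for malonic acid. The last column is a
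guarantee within the model, obtained at much greater duration and RF
amplitude than the pulse of Ref.~\cite{Baugh}.}
\begin{ruledtabular}
\begin{tabular}{lll}
 &Ref.~\cite{Baugh}&Result 1\\ \hline
Fidelity&about 98\%&arbitrarily near 1\\
RF spread&6\% (std.\ dev.)&below $\pm100\%$\\
Offsets&1 kHz range at 90\%&below $\pm2.25$ kHz\\
Intermolecular&not in the design&sum below 935 Hz
\end{tabular}
\end{ruledtabular}
\end{table}

The consequence for the architecture is that dilution need only bring the
sums in Eq.~\eqref{eq:W} below a fixed value. Beyond that point, accuracy
can be gained without giving up signal. For $r^{-3}$ couplings in three
dimensions, the mean of these sums grows as the labelled fraction times the
logarithm of the sample size. Our bounds are independent of $M$ at fixed
$W_{jk}$, so the required dilution retains this weak dependence on size. The
threshold is sharp for a designer who knows only the bounds $W_{jk}$. A
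particular crystal above it may still be controllable if its couplings are
known.

These results do not improve on the measured fidelity of
Ref.~\cite{Moussa}, and the constants are far from optimized. At
$\kappa=0.2$, Eq.~\eqref{eq:main} gives an error below $10^{-3}$ for $r=10$
and below $10^{-6}$ for $r=17$. The first choice already uses about 10~ms of
evolution under $\cH_{jk}$ for the $C_1C_m$ coupling, before the large
overhead of isolating that Hamiltonian. The model omits relaxation and
imperfect proton decoupling. Like Ref.~\cite{Baugh}, Result~1 also omits
scalar couplings. Result~2 is an existence statement and gives no bound on
the duration. It does show that the robustness conditions of any order have
an exact solution for a numerical search to seek.

In summary, intermolecular dipolar couplings below a sharp threshold impose
no error floor on a strongly coupled solid-state NMR register. Two questions
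remain open: whether the duration can be reduced to the logarithmic lower
bound, and whether arbitrary accuracy is possible with the RF amplitude and
the couplings both held fixed.

\end{document}
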